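\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RNn}{\R^{N\times n}}
\newcommand{\calA}{\mathcal{A}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of partial regularity]{A short proof of partial
  regularity for quasiconvex functionals with general growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the partial regularity
  theorem of Diening, Lengeler, Stroffolini and Verde. A Caccioppoli
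  estimate with only the $L^1$-norm on its right-hand side reduces the
  problem to approximation by affine maps in~$L^1$. A Taylor polynomial
  of the mollified minimizer provides this approximation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper is concerned with local minimizers $u:\Omega\to\R^N$ of
\begin{equation}
  \label{eq:funct}
  \mathcal{F}(u):=\int_\Omega f(\nabla u)\,dx
\end{equation}
on a domain $\Omega\subset\R^n$, for integrands $f:\RNn\to\R$ that grow
like an N-function~$\phi$ as in Assumption~\ref{ass:phi}. We call
$u\in W^{1,\phi}_{\rm loc}(\Omega)$ a local minimizer if
$\int_\Omega \big(f(\nabla u+\nabla\xi)-f(\nabla u)\big)\,dx\ge0$ for
every $\xi\in W^{1,\phi}(\Omega)$ with compact support.

Evans~\cite{Eva} discovered that a strict form of Morrey's
quasiconvexity~\cite{Mor} makes the gradient of a minimizer H\"older
continuous on an open set of full measure. For power growth his result
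was extended in~\cite{AF,CFM}. General growth was treated by Diening,
Lengeler, Stroffolini and Verde~\cite{DLSV} under the following
condition, in which $\phi_a$ is the shifted
function~\eqref{eq:shift}.

\begin{definition}
  We call $f$ \emph{strictly $W^{1,\phi}$-quasiconvex} if there is
  $k>0$ such that
  \[
    \int_B f(Q+\nabla\xi)-f(Q)\,dx\ge k\int_B\phi_{|Q|}(|\nabla\xi|)\,dx
  \]
  whenever $B$ is a ball, $Q\in\RNn$ and $\xi\in C^1_0(B,\R^N)$.
\end{definition}

By scaling, it makes no difference whether the balls are required to
lie in~$\Omega$. Our hypotheses are those of~\cite{DLSV}. For some
$K>0$ and $\alpha\in(0,1]$:
\begin{enumerate}[label={\bf (H\arabic*)}]
\item\label{H1} $f\in C^1(\RNn)\cap C^2(\RNn\setminus\{0\})$;
\item\label{H2} $|f(Q)|\le K\phi(|Q|)$ for all $Q$;
\item\label{H3} $f$ is strictly $W^{1,\phi}$-quasiconvex;
\item\label{H4} $|D^2f(Q)|\le K\phi''(|Q|)$ for $Q\ne0$;
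\item\label{H5} $|D^2f(Q+P)-D^2f(Q)|\le
  K\phi''(|Q|)\,|Q|^{-\alpha}|P|^\alpha$ for $Q\neq0$,
  $|P|\le\frac12|Q|$.
\end{enumerate}
With $V(Q):=\sqrt{\phi'(|Q|)/|Q|}\,Q$ and $V(0):=0$, the excess of $u$
on a ball $B$ is
\[
  \Phi(B,u):=\fint_B|V(\nabla u)-\langle V(\nabla u)\rangle_B|^2\,dx .
\]
We prove the main theorem of~\cite{DLSV}, together with the
corresponding estimate.

\begin{theorem}[Main theorem]
  \label{thm:main}
  Assume \ref{H1}--\ref{H5} and let $\beta\in(0,1)$. There are
  $\delta,c_\beta>0$, depending only on $\beta,n,N,k,K,\alpha$ and the
  characteristics of~$\phi$, with the following property. Let $u$ be a
  local minimizer of~\eqref{eq:funct}, and let $B$ be a ball of
  radius~$R$ with $2B\subset\Omega$ and
  \begin{equation}
    \label{eq:small}
    \Phi(2B,u)\le\delta\fint_{2B}|V(\nabla u)|^2\,dx<\infty .
  \end{equation}
  Then $V(\nabla u)$ is $\beta$-H\"older continuous on $B$, and
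  \[
    [V(\nabla u)]_{C^{0,\beta}(B)}\le c_\beta\,R^{-\beta}\,\Phi(2B,u)^{1/2}.
  \]
\end{theorem}

The proof is completed in Section~\ref{sec:decay}. Jensen's inequality
gives $\fint_B|V(\nabla u)|^2dx\ge\phi(|\langle\nabla u\rangle_B|)$, so
the theorem contains the following criterion.

\begin{corollary}
  Let $u$ be as above and let $x_0\in\Omega$ satisfy
  \[
    \liminf_{r\to0}\Phi(B_r(x_0),u)=0,\qquad
    \liminf_{r\to0}|\langle\nabla u\rangle_{B_r(x_0)}|>0 .
  \]
  Then, for each $\beta\in(0,1)$, $V(\nabla u)$ is of class
  $C^{0,\beta}$ near $x_0$.
\end{corollary}

Results of this type are usually proved by comparing $u$ with a
solution of the linearized system, either by
blow-up~\cite{Eva,AF,CFM} or by $\calA$-harmonic
approximation~\cite{DGG,DLSV}. The comparison error has to be small in
an integral adapted to the growth of~$f$, and most of the work goes into
this point. The proof in~\cite{DLSV} uses a Sobolev--Poincar\'e
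inequality in Orlicz spaces, Gehring's lemma, the $L^p$-theory of the
Dirichlet problem, interpolation, duality and Lipschitz truncation. The
simplest alternative we know is the duality method of Gmeineder and
Kristensen~\cite{GK}, as presented for power growth by B\"arlin,
Gmeineder, Irving and Kristensen~\cite{BGIK}. It needs $L^p$-estimates
up to the boundary and a modular Sobolev--Poincar\'e inequality, and it
treats $p<2$ and $p\ge2$ separately. Irving's extension to Orlicz
growth~\cite{Irv} uses Lipschitz truncation again, as well as Orlicz
estimates for the Dirichlet problem. (The integrands in~\cite{BGIK,Irv}
are non-degenerate, but need not satisfy a bound like~\ref{H4}.)

The proof below uses none of these tools and no compactness argument.
In place of $\Phi$ we iterate the quantity
\begin{equation}
  \label{eq:E}
  E(B,\ell):=\frac1{r\,|\nabla\ell|}\fint_B|u-\ell|\,dx,
\end{equation}
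where $r$ is the radius of $B$ and $\ell$ is a non-constant affine map.
Although $E$ does not involve $\phi$, it controls the energy
of~$u-\ell$ (Theorem~\ref{thm:cacc}). To see this, we mollify the
lower-order term in the Caccioppoli argument. The error lives on an
annulus, and the hole-filling step that is needed anyway absorbs it.
After that we only have to find a better affine map in the $L^1$-sense.
No boundary value problem has to be solved for this purpose, since the
first-order Taylor polynomial of a mollification of $u$ suffices
(Theorem~\ref{thm:affine}). Beyond basic integration theory we use only
Poincar\'e's inequality in $L^1$ and elementary properties of the
Hilbert spaces $W^{s,2}(\R^n)$.

Several ingredients are borrowed. The cut-off argument is due to
Evans~\cite{Eva}, with the hole-filling of Widman~\cite{Wid} and the
iteration of Giaquinta and Giusti~\cite{GG}. The form of it that uses
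only the size of the integrand appears, for example, in~\cite{DKMS}, as
does our choice of the initial slope. Subtracting the tangent plane from
$f$ and separating small from large arguments goes back at least
to~\cite{AF}, and the linearization error is estimated in $L^1$ also
in~\cite{DLSV,GK}. Lowering the integrability on the right-hand side of
a reverse inequality is a familiar principle; a version with the
$L^1$-norm of the gradient is used in~\cite{DLSV}. Schoen and
Simon~\cite{SS} used smoothing to prove regularity for minimizing
currents, and Anzellotti and Giaquinta~\cite{AG} did so for convex
functionals. The iteration of affine approximations follows
Campanato~\cite{Cam} and Caffarelli~\cite{Caf}. Our contribution is the
direct proof of Theorem~\ref{thm:cacc} and the observation that it
allows Theorem~\ref{thm:affine} to replace the whole
$\calA$-harmonic approximation.

\section{Notation and preliminary results}
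\label{sec:prelim}

We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $\lambda B$ for the
concentric dilate of~$B$. Both $\langle w\rangle_B$ and $\fint_Bw\,dx$
denote the mean of $w$ over $B$.

\begin{assumption}
  \label{ass:phi}
  The function $\phi\in C^1([0,\infty))\cap C^2((0,\infty))$ satisfies
  $\phi(0)=\phi'(0)=0$, and there are $\gamma_1,\gamma_2>0$, its
  \emph{characteristics}, with
  \[
    0<\gamma_1\phi'(t)\le t\phi''(t)\le\gamma_2\phi'(t)
    \qquad\text{for }t>0 .
  \]
\end{assumption}

Thus $\phi'$ is increasing and $t^{-\gamma_2}\phi'(t)$ is
non-increasing, so that
\begin{equation}
  \label{eq:phi}
  \phi(t)\le t\phi'(t),\qquad
  \phi'(\lambda t)\le\lambda^{\gamma_2}\phi'(t)\quad\text{for }\lambda\ge1 .
\end{equation}
In particular $\phi$ is doubling. The space $W^{1,\phi}$ consists of the
Sobolev maps $w$ for which $\phi(|w|)+\phi(|\nabla w|)$ is integrable.
The shifted functions of~\cite{DE} are
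\begin{equation}
  \label{eq:shift}
  \phi_a(t):=\int_0^t\phi'(a+s)\frac{s}{a+s}\,ds\le\phi(a+t).
\end{equation}
Constants $c$, and those implicit in $\sim$, depend only on $n,N,k,K$
and~$\gamma_2$. Constants $c_\beta$ may also depend on $\beta$.

Fix $0\le\omega\in C_0^\infty(B_1)$ with integral one, and let
$w_\sigma:=w*\sigma^{-n}\omega(\cdot/\sigma)$. If $U+B_\sigma$ is
contained in an open set $U'$ and $\psi\ge0$ is convex and increasing,
then
\begin{align}
  \label{eq:moll1}
  \sup_U|\nabla^jw_\sigma|&\le c(n,j)\,\sigma^{-n-j}\int_{U'}|w|\,dx
  &&\text{for }w\in L^1(U'),\\
  \label{eq:moll2}
  \int_U\psi\Big(\frac{|w-w_\sigma|}{\sigma}\Big)dx
  &\le\int_{U'}\psi(|\nabla w|)\,dx
  &&\text{for }w\in W^{1,1}(U').
\end{align}
The second estimate follows by Jensen's inequality and Fubini's theorem
from
$|w-w_\sigma|(x)\le\sigma\int\!\int_0^1|\nabla w(x-t\sigma y)|\,dt\,\omega(y)\,dy$.

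Next we normalize the problem. Given $Q\ne0$, put $a:=|Q|$ and
\[
  F(P):=\frac{f(Q+aP)-f(Q)-a\,Df(Q)\cdot P}{a\phi'(a)},\qquad
  G(t):=\frac{\phi_a(at)}{a\phi'(a)},
\]
and let $\calA:=D^2F(0)$. By~\eqref{eq:shift} and doubling, $G(|w|)$ is
locally integrable whenever $\phi(|w|)$ is. The constants in the
following lemma do not depend on~$Q$.

\begin{lemma}
  \label{lem:F}
  Let $q:=\gamma_2+2$.
  \begin{enumerate}[label={\rm(\alph*)}]
  \item $G$ is convex and strictly increasing, $G(t)\sim t^2$ on
    $[0,1]$, and $\lambda G(t)\le G(\lambda t)\le\lambda^qG(t)$ for
    $\lambda\ge1$, $t\ge0$. Hence $G(s+t)\le2^q(G(s)+G(t))$.
  \item For all $P\in\RNn$ we have $|F(P)|\le c\,G(|P|)$ and
    \[
      |DF(P)-\calA P|\le c\,G(|P|)^{\frac{1+\alpha}2}+c\,G(|P|).
    \]
  \item $\int F(\nabla\xi)\,dx\ge k\int G(|\nabla\xi|)\,dx$ for all
    $\xi\in W^{1,\phi}(\R^n)$ with compact support.
  \item $|\calA|\le\gamma_2K$, and
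    $\int\calA\nabla\xi\cdot\nabla\xi\,dx\ge k\int|\nabla\xi|^2dx$ for
    all $\xi\in W^{1,2}(\R^n)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) We have
  \[
    G'(t)=m(t)\,\frac{t}{1+t}\qquad\text{with}\quad
    m(t):=\frac{\phi'(a+at)}{\phi'(a)} .
  \]
  The function $m$ is increasing and $m(0)=1$. By~\eqref{eq:phi},
  $m(1)\le2^{\gamma_2}$ and $m(\lambda t)\le\lambda^{\gamma_2}m(t)$.
  So $G'$ is increasing, $G'(t)\sim t$ on $[0,1]$ and
  $G'(\lambda t)\le\lambda^{q-1}G'(t)$. Integration gives~(a).

  (b) Let $t:=|P|$. Since $D^2F(P)=a\,D^2f(Q+aP)/\phi'(a)$, hypotheses
  \ref{H4} and \ref{H5} give $|\calA|\le\gamma_2K$ and
  $|D^2F(P)-\calA|\le\gamma_2Kt^\alpha$ for $t\le\frac12$. As $F(0)=0$
  and $DF(0)=0$, we obtain $|F(P)|\le ct^2$ and
  $|DF(P)-\calA P|\le ct^{1+\alpha}$ in this range, which is the claim
  by~(a).

  Now let $t\ge\frac12$. From \ref{H1} and \ref{H2} we get $Df(0)=0$.
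  Integrating \ref{H4} along rays then shows $|Df|\le K\phi'(|\cdot|)$.
  Together with \ref{H2} and~\eqref{eq:phi} this yields
  \[
    |F(P)|+|DF(P)|+|\calA P|\le c\,(1+t)\,m(t)\le c\,t\,G'(t)
    \le c\,\tfrac t2\,G'(\tfrac t2)\le c\,G(t).
  \]

  (c) For smooth $\xi$ this is \ref{H3} applied to $a\xi$, because
  $\int\nabla\xi\,dx=0$. In general we apply it to $\xi_\sigma$ and let
  $\sigma\to0$. Then $\nabla\xi_\sigma\to\nabla\xi$ almost everywhere.
  By (b) and Jensen's inequality both integrands are dominated by
  $c\,(G(|\nabla\xi|))_\sigma$, which converges in~$L^1$. So both
  integrals converge.

  (d) For $\xi\in C_0^\infty(\R^n)$ apply (c) to $t\xi$, divide by $t^2$
  and let $t\to0$, using $G(t)/t^2\to\frac12$. The general case follows
  by density.
\end{proof}

Let $u$ be a local minimizer, $B=B_r(x_0)\subset\Omega$, and let $\ell$
be affine with $Q:=\nabla\ell\ne0$. The \emph{rescaled map} associated
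with $B$ and $\ell$ is
\begin{equation}
  \label{eq:v}
  v(y):=\frac{(u-\ell)(x_0+ry)}{r|Q|},\qquad y\in B_1 .
\end{equation}
It satisfies $\fint_{B_1}|v|\,dy=E(B,\ell)$ and
$\nabla u(x_0+ry)=Q+|Q|\nabla v(y)$. Affine terms in the integrand do
not affect minimality, so $v$ is a local minimizer of
$\int_{B_1}F(\nabla v)\,dy$.

The last lemma of this section will let us pass from $\Phi$ to $E$.

\begin{lemma}
  \label{lem:V}
  Let $P,Q\in\RNn$, $Q\ne0$, and $d:=|V(P)-V(Q)|/|V(Q)|$. Then
  $|P-Q|\le(4d+d^2)|Q|$.
\end{lemma}

\begin{proof}
  We may assume $P\ne0$. Let $\lambda:=|V(P)|/|V(Q)|$, so that
  $|\lambda-1|\le d$. Since $|V(P)|^2=|P|\phi'(|P|)$ and $\phi'$ is
  increasing, $|P|/|Q|$ lies between $1$ and~$\lambda^2$. Since $V$
  preserves directions,
  \[
    \frac{|P-Q|}{|Q|}\le\bigg|\frac{|P|}{|Q|}-1\bigg|
    +\bigg|\frac{V(P)}{|V(P)|}-\frac{V(Q)}{|V(Q)|}\bigg|
    \le|\lambda^2-1|+2d\le4d+d^2 .\qedhere
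  \]
\end{proof}

\section{Caccioppoli estimate}
\label{sec:cacc}

\begin{theorem}
  \label{thm:cacc}
  Let $v$ be the rescaled map~\eqref{eq:v} and $E:=E(B,\ell)<\infty$.
  Then
  \[
    \fint_{B_{1/2}}G(|\nabla v|)\,dy\le c\,G(E)
    \qquad\text{and}\qquad
    \fint_{B_{1/2}}|\nabla v|\,dy\le c\,E .
  \]
\end{theorem}

\begin{proof}
  Put $I(s):=\int_{B_s}G(|\nabla v|)\,dy$. Let
  $\frac12\le s<t\le\frac34$ and $d:=(t-s)/3$, and let
  $S:=B_{s+2d}\setminus B_{s+d}$ be the middle third of
  $B_t\setminus B_s$. Take $\eta\in C_0^\infty(B_{s+2d})$ with
  $0\le\eta\le1$, $\eta=1$ on $B_{s+d}$ and $|\nabla\eta|\le2/d$.
  Lemma~\ref{lem:F}(c) and the minimality of $v$ give, respectively,
  \[
    k\,I(s)\le\int_{B_{s+2d}}F(\nabla(\eta v))\,dy,\qquad
    0\le\int_{B_{s+2d}}F(\nabla(v-\eta v))-F(\nabla v)\,dy .
  \]
  We add these inequalities. The integrands cancel on $B_{s+d}$, so
  Lemma~\ref{lem:F}(a),\,(b) gives
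  \[
    I(s)\le c\int_SG(|\nabla v|)+G\Big(\frac{|v|}d\Big)\,dy .
  \]
  In the last term we write $v=(v-v_d)+v_d$, where $v_d$ is the
  mollification at scale~$d$. Since
  $S+B_d\subset B_t\setminus\overline{B_s}$, estimates \eqref{eq:moll2}
  and~\eqref{eq:moll1} show that
  \[
    \int_SG\Big(\frac{|v-v_d|}d\Big)dy\le I(t)-I(s),\qquad
    \sup_S\frac{|v_d|}d\le c\,d^{-n-1}E .
  \]
  With $p:=(n+1)q$ we arrive at
  \[
    I(s)\le c_0\big(I(t)-I(s)\big)+c_0\,(t-s)^{-p}\,G(E).
  \]
  Hence $I(s)\le\theta I(t)+(t-s)^{-p}G(E)$ with
  $\theta:=c_0/(1+c_0)<1$. We iterate this along the radii
  $\frac34-\frac1{4j}$, $j\ge1$. As $I(\frac34)<\infty$, the result is
  \[
    I(\tfrac12)\le G(E)\sum_{j\ge1}\theta^{j-1}\big(4j(j+1)\big)^p
    \le c\,G(E).
  \]
  This is the first claim. Taking $c\ge1$ in it and using Jensen's
  inequality, we get
  $G\big(\fint_{B_{1/2}}|\nabla v|\,dy\big)\le c\,G(E)\le G(cE)$, which
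  gives the second.
\end{proof}

\section{The affine approximation}
\label{sec:affine}

This section is linear and does not involve $\phi$. Let $\calA$ be a
constant tensor with the properties in Lemma~\ref{lem:F}(d), and let
$L:=-\Div(\calA\nabla\,\cdot\,)$. We set $M:=(n+2)(2n+1)$.

\begin{theorem}
  \label{thm:affine}
  Let $v\in W^{1,1}(B_{1/2},\R^N)$ and $H\in L^1(B_{1/2},\RNn)$ satisfy
  $Lv=\Div H$ in the sense of distributions. Let $0<\tau\le\frac18$ and
  \[
    \Lambda:=\|v\|_{W^{1,1}(B_{1/2})}+\tau^{-M}\|H\|_{L^1(B_{1/2})}.
  \]
  Then there is an affine map $\ell_*$ with
  \[
    |\nabla\ell_*|\le c\,\Lambda,\qquad
    \fint_{B_\tau}|v-\ell_*|\,dy\le c\,\tau^2\Lambda .
  \]
\end{theorem}

We need a crude a~priori estimate for smooth maps. It is textbook
material (compare~\cite[Chapter~6]{Fol}), and we include the usual
proof.

\begin{lemma}
  \label{lem:apriori}
  Every $g\in C^\infty(\overline{B_{1/4}},\R^N)$ satisfies
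  \[
    \|g\|_{C^2(B_{1/8})}\le c\,\|g\|_{L^1(B_{1/4})}+c\,\|Lg\|_{C^n(B_{1/4})} .
  \]
\end{lemma}

\begin{proof}
  Let $\|w\|_{(s)}:=\|(1-\Delta)^{s/2}w\|_{L^2}$ be the norm of
  $W^{s,2}(\R^n)$. For a Schwartz map $w$, Lemma~\ref{lem:F}(d) gives
  \[
    \min\{1,k\}\,\|w\|_{(1)}^2\le\int(w+Lw)\cdot w\,dx
    \le\|w+Lw\|_{(-1)}\|w\|_{(1)} .
  \]
  Since $L$ commutes with $(1-\Delta)^{s/2}$, it follows that
  $\|w\|_{(s+1)}\le c\,\|w+Lw\|_{(s-1)}$ for every $s$.

  Fix $\zeta_{-n},\dots,\zeta_{n+2}\in C_0^\infty(B_{1/4})$, all equal
  to $1$ on $B_{1/8}$, with $\zeta_s=1$ near $\supp\zeta_{s+1}$. Then
  $(1+L)(\zeta_{s+1}g)=\zeta_{s+1}Lg+T_s(\zeta_sg)$, where
  $T_s:=\zeta_{s+1}+[L,\zeta_{s+1}]$ is a first-order operator with
  coefficients in $C_0^\infty$. It maps $W^{s,2}$ to $W^{s-1,2}$ with
  norm at most $c$. Therefore
  \[
    \|\zeta_{s+1}g\|_{(s+1)}\le c\,\|Lg\|_{C^n(B_{1/4})}+c\,\|\zeta_sg\|_{(s)}
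    \qquad\text{for }s=-n,\dots,n+1 .
  \]
  We chain these inequalities and use the embeddings
  $L^1\hookrightarrow W^{-n,2}$ and $W^{n+2,2}\hookrightarrow C^2$. Both
  hold because $(1+|\cdot|^2)^{-n}$ is integrable on $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
  Let $\sigma:=\tau^{n+2}$. On $B_{1/4}$ we have
  $Lv_\sigma=\Div H_\sigma$. By Lemma~\ref{lem:apriori}
  and~\eqref{eq:moll1},
  \[
    \|v_\sigma\|_{C^2(B_{1/8})}
    \le c\,\|v\|_{L^1(B_{1/2})}+c\,\sigma^{-2n-1}\|H\|_{L^1(B_{1/2})}
    \le c\,\Lambda .
  \]
  Put $\ell_*(y):=v_\sigma(0)+\nabla v_\sigma(0)y$. Then
  $|\nabla\ell_*|\le c\Lambda$, and
  $|v_\sigma-\ell_*|\le c\tau^2\Lambda$ on $B_\tau$. Finally,
  \eqref{eq:moll2} with $\psi(t)=t$ gives
  $\fint_{B_\tau}|v-v_\sigma|\,dy\le c\,\tau^{-n}\sigma\Lambda
  =c\,\tau^2\Lambda$.
\end{proof}

\section{Almost $\calA$-harmonicity}
\label{sec:almost}

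The rescaled map solves the linearized system up to an error that is
superlinear in $E$.

\begin{lemma}
  \label{lem:almost}
  Let $v$ be the rescaled map~\eqref{eq:v} and let $E:=E(B,\ell)\le1$.
  Then $H:=DF(\nabla v)-\calA\nabla v$ satisfies $Lv=\Div H$ in $B_1$,
  and
  \[
    \|v\|_{W^{1,1}(B_{1/2})}\le c\,E,\qquad
    \|H\|_{L^1(B_{1/2})}\le c\,E^{1+\alpha}.
  \]
\end{lemma}

\begin{proof}
  Lemma~\ref{lem:F} gives $|DF(P)|\le c\,(1+|P|+G(|P|))$. We may
  therefore differentiate the energy under the integral sign along
  variations in $C_0^\infty(B_1)$. This yields $\Div DF(\nabla v)=0$,
  that is, $Lv=\Div H$. Theorem~\ref{thm:cacc} gives the bound for $v$
  and, since $E\le1$, also
  $\fint_{B_{1/2}}G(|\nabla v|)\,dy\le cE^2$. By Lemma~\ref{lem:F}(b)
  and the concavity of $t^{(1+\alpha)/2}$,
  \[
    \fint_{B_{1/2}}|H|\,dy\le c\,(E^2)^{\frac{1+\alpha}2}+c\,E^2
    \le c\,E^{1+\alpha}.\qedhere
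  \]
\end{proof}

\section{Excess decay estimate}
\label{sec:decay}

Throughout this section $u$ is a local minimizer and $\beta\in(0,1)$ is
fixed.

\begin{proposition}
  \label{pro:step}
  There are $\tau,\varepsilon_0\in(0,\frac18]$ with the following
  property. Let $B\subset\Omega$ be a ball and $\ell$ a non-constant
  affine map with $E:=E(B,\ell)\le\varepsilon_0$. Then there is a
  non-constant affine map $\ell'$ with
  \[
    |\nabla\ell'-\nabla\ell|\le c\,E\,|\nabla\ell|,\qquad
    E(\tau B,\ell')\le\tau^\beta E .
  \]
\end{proposition}

\begin{proof}
  Let $\tau\le\frac18$ and $\varepsilon_0:=\tau^{M/\alpha}$, so that
  $\tau^{-M}E^{1+\alpha}\le E$. By Lemma~\ref{lem:almost},
  Theorem~\ref{thm:affine} applies to the rescaled map $v$ with
  $\Lambda\le cE$. We obtain an affine map $\ell_*$ with
  \[
    |\nabla\ell_*|\le c_*E,\qquad
    \fint_{B_\tau}|v-\ell_*|\,dy\le c_*\tau^2E,
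  \]
  where $c_*$ does not depend on $\tau$. Now fix $\tau$ so small that
  $2c_*\tau\le\tau^\beta$. Then $c_*E\le c_*\tau\le\frac12$. With
  $B=B_r(x_0)$, put
  \[
    \ell'(x):=\ell(x)+r\,|\nabla\ell|\,\ell_*\Big(\frac{x-x_0}r\Big).
  \]
  Then $|\nabla\ell'-\nabla\ell|\le c_*E|\nabla\ell|\le\frac12|\nabla\ell|$,
  and consequently
  \[
    E(\tau B,\ell')
    =\frac{|\nabla\ell|}{\tau|\nabla\ell'|}\fint_{B_\tau}|v-\ell_*|\,dy
    \le2c_*\tau E\le\tau^\beta E .\qedhere
  \]
\end{proof}

\begin{proposition}[Decay estimate]
  \label{pro:decay}
  Under the hypotheses of Proposition~\ref{pro:step} there is
  $Z\in\RNn$ such that, for $0<\rho\le\frac12$,
  \[
    |Z-\nabla\ell|\le c_\beta\,E\,|\nabla\ell|,\qquad
    \fint_{\rho B}|\nabla u-Z|\,dx\le c_\beta\,\rho^\beta E\,|\nabla\ell| .
  \]
\end{proposition}

\begin{proof}
  Repeated use of Proposition~\ref{pro:step} gives affine maps
  $\ell_0=\ell,\ell_1,\dots$ with gradients $Q_j\neq0$ such that
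  \[
    E(\tau^jB,\ell_j)\le\tau^{j\beta}E,\qquad
    |Q_{j+1}-Q_j|\le c\,\tau^{j\beta}E\,|Q_j| .
  \]
  Thus $|Q_j|\le|Q_0|\prod_{i\ge0}(1+c\tau^{i\beta})\le c_\beta|Q_0|$.
  It follows that $Q_j$ converges to some $Z$, with
  $|Q_j-Z|\le c_\beta\tau^{j\beta}E|Q_0|$. The case $j=0$ is the first
  claim. Given $\rho$, choose $j\ge0$ with $\tau^{j+1}<2\rho\le\tau^j$.
  The second estimate of Theorem~\ref{thm:cacc}, applied to $\tau^jB$
  and $\ell_j$, gives
  \[
    \fint_{\rho B}|\nabla u-Q_j|\,dx
    \le\tau^{-n}\fint_{\frac12\tau^jB}|\nabla u-Q_j|\,dx
    \le c_\beta\,\tau^{j\beta}E\,|Q_0| .
  \]
  Since $\tau^{j\beta}\le c_\beta\rho^\beta$, the second claim follows.
\end{proof}

\begin{proof}[Proof of the Main Theorem~\ref{thm:main}]
  The function $\sqrt{t\phi'(t)}$ maps $[0,\infty)$ onto itself, so
  there is $Q$ with $V(Q)=\langle V(\nabla u)\rangle_{2B}$. Write
  $\Phi:=\Phi(2B,u)$. Then
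  $\fint_{2B}|V(\nabla u)|^2dx=\Phi+|V(Q)|^2$. For $\delta\le\frac12$,
  condition~\eqref{eq:small} therefore implies
  $\Phi\le2\delta|V(Q)|^2$. If $Q=0$, then $\nabla u=0$ on $2B$ and we
  are done. Otherwise let
  \[
    \mu:=\Phi^{1/2}/|V(Q)|\le\sqrt{2\delta}\le1 .
  \]
  Lemma~\ref{lem:V} and the Cauchy--Schwarz inequality give
  $\fint_{2B}|\nabla u-Q|\,dx\le5\mu|Q|$. By Poincar\'e's inequality
  there is an affine map $\ell$ with $\nabla\ell=Q$ and
  $\fint_{2B}|u-\ell|\,dx\le cR\mu|Q|$. For every $x\in B$ we have
  $B_R(x)\subset2B$, and hence
  \[
    E(B_R(x),\ell)\le c\,\mu\le\varepsilon_0
  \]
  if $\delta$ is small. Proposition~\ref{pro:decay} provides matrices
  $Z(x)$ such that, for $0<r\le R/2$,
  \begin{equation}
    \label{eq:Z}
    |Z(x)-Q|\le c_\beta\,\mu|Q|,\qquad
    \fint_{B_r(x)}|\nabla u-Z(x)|\,dz\le c_\beta\Big(\frac rR\Big)^\beta\mu|Q| .
  \end{equation}
  In particular $Z=\nabla u$ at the Lebesgue points of $\nabla u$ in $B$.

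  Let $x,y\in B$ and $r:=|x-y|>0$. If $r\le R/4$, we average over
  $B_r(y)\subset B_{2r}(x)$ and find
  \begin{align*}
    |Z(x)-Z(y)|
    &\le2^n\fint_{B_{2r}(x)}|\nabla u-Z(x)|\,dz
      +\fint_{B_r(y)}|\nabla u-Z(y)|\,dz\\
    &\le c_\beta\Big(\frac rR\Big)^\beta\mu|Q| .
  \end{align*}
  If $r>R/4$, the same bound follows from the first estimate
  in~\eqref{eq:Z}. After decreasing $\delta$, that estimate also shows
  that $Z$ takes its values in the convex set
  $\{P:|P-Q|\le\frac12|Q|\}$. On this set Assumption~\ref{ass:phi}
  and~\eqref{eq:phi} give
  $|DV(P)|\le c\sqrt{\phi'(|P|)/|P|}\le c\,|V(Q)|/|Q|$. We conclude that
  \[
    |V(Z(x))-V(Z(y))|\le c_\beta\Big(\frac rR\Big)^\beta\mu\,|V(Q)|
    =c_\beta\Big(\frac{|x-y|}R\Big)^\beta\Phi^{1/2}.\qedhere
  \]
\end{proof}

\end{document}
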